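\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ub}{\mathrm{ub}}
\newcommand{\cv}{\mathrm{cv}}
\newcommand{\gr}[1]{\mathrm{#1}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Uniformly bounded representations in rank one]{Uniformly bounded representations of simple Lie groups of real rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie group of real rank one and every principal series, we find the order of the least uniform bound in the similarity class, uniformly in the whole strip of uniform boundedness.
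We also identify a Hilbert norm that attains the least bound exactly, for the irreducible class-one series of all these groups and for all irreducible principal series of the real and complex hyperbolic groups.
Outside the real hyperbolic case, the usual Sobolev norm loses a power of the imaginary part of the parameter.
\end{abstract}

\maketitle

\section{Introduction}

We first state our results.
A continuous representation $\pi$ of a group $G$ on a Hilbert space is \emph{uniformly bounded} if $\|\pi\|_{\ub}=\sup_{g\in G}\|\pi(g)\|$ is finite.
We write $\|\pi\|_{\min}$ for the infimum of $\|\tau\|_{\ub}$ over all $\tau$ similar to $\pi$, or equivalently, over all equivalent Hilbert norms on the space of $\pi$.
F.~Astengo, M.G.~Cowling and B.~Di Blasio \cite{ACD} proved that the Kunze--Stein representations of $\gr{SL}(2,\R)$ attain this infimum, and that it has order $(1+|\Im\lambda|)^{|\Re\lambda|}/(\frac12-|\Re\lambda|)$ when $|\Im\lambda|$ is large.
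They proposed extending their theorem to $\gr{SO}(n,1)$.

Let $G$ be any connected simple Lie group of real rank one with finite centre, and let $P=MAN$ be a minimal parabolic subgroup.
The root multiplicities $(p,q)$ are $(n-1,0)$, $(2n-2,1)$, $(4n-4,3)$ or $(8,7)$, according as $G$ is locally $\gr{SO}_0(n,1)$, $\gr{SU}(n,1)$, $\gr{Sp}(n,1)$ or $\gr{F}_{4(-20)}$; here $n\ge2$.
Put $Q=p+2q$ and $\rho=Q/2$.
Let $\sigma$ be an irreducible unitary representation of $M$, and let $\lambda=\alpha+i\beta$, where $|\alpha|<\rho$.
The principal series representation $\pi_{\sigma,\lambda}$ is uniformly bounded on the homogeneous Sobolev space $\Hi_\alpha$ on $N$.
We denote the sublaplacian on $N$ by $\La$, the Laplacian on $[N,N]$ by $\Delta$, and the Knapp--Stein operator by $\In:\Hi_\alpha\to\Hi_{-\alpha}$; see Section~3 for details.
Set $b=1+|\beta|$ and
\[
\Psi(\lambda)=
\begin{cases}
\dfrac{b^{|\alpha|}}{\rho-|\alpha|}&\text{if }q=0,\\[3mm]
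\displaystyle\frac{b^{|\alpha|/2}}{\rho-|\alpha|}\Bigl(1+\int_1^b t^{(|\alpha|-q)/2}\,\frac{dt}{t}\Bigr)&\text{if }q>0.
\end{cases}
\]
Finally, let $\kappa_\sigma(\lambda)=\min\{1,|\lambda-\rho|,|\lambda+\rho|\}$ if $\sigma$ is trivial, and $\kappa_\sigma(\lambda)=1$ otherwise.

\begin{theorem}\label{main}
\begin{enumerate}[\rm(i)]
\item For all $G$ and $\sigma$, and all $\lambda$ such that $|\Re\lambda|<\rho$,
\[
\|\pi_{\sigma,\lambda}\|_{\min}\simeq\kappa_\sigma(\lambda)\,\Psi(\lambda).
\]
The Hilbert norm $\|(\La^2+b^2\Delta)^{\alpha/4}f\|_2$ gives a uniform bound of this order.
\item Suppose that $\pi_{\sigma,\lambda}$ is irreducible, and that either $\sigma$ is trivial or $q\le1$.
Then the infimum $\|\pi_{\sigma,\lambda}\|_{\min}$ is attained by the Hilbert norm $\||\In|^{1/2}f\|_{\Hi_\alpha}$, where $|\In|=(\In^*\In)^{1/2}$.
\end{enumerate}
\end{theorem}

Here and below, $X\lesssim Y$ means that $X\le CY$ with $C$ depending only on $G$ and $\sigma$, and $X\simeq Y$ means that $X\lesssim Y\lesssim X$.
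In particular, the constants do not depend on $\lambda$.

For $\gr{SL}(2,\R)$, the operator $|\In|$ is a scalar, so we recover the minimality and the estimate of \cite{ACD}, now with no restriction on $\Im\lambda$.
When $q>0$, the growth changes at $|\alpha|=q$.
For fixed $\alpha$ and large $|\beta|$, the least bound has order
\[
|\beta|^{|\alpha|/2}\ \text{ if }|\alpha|<q,\qquad
|\beta|^{q/2}\log|\beta|\ \text{ if }|\alpha|=q,\qquad
|\beta|^{|\alpha|-q/2}\ \text{ if }|\alpha|>q .
\]
The Sobolev norm gives at least $|\beta|^{|\alpha|}$ (Corollary~\ref{sobolev}), so its optimality for $\gr{SL}(2,\R)$ does not persist in these groups.

We now describe earlier work.
The subject goes back to Dixmier's question whether the amenable groups are the only ones whose uniformly bounded representations are all unitarizable; a positive answer for discrete groups was announced recently \cite{OAI}.
After R.A.~Kunze and E.M.~Stein \cite{KuS} had treated $\gr{SL}(2,\R)$, uniformly bounded representations of groups of rank one were constructed by N.~Lohou\'e \cite{Loh}, by R.J.~Stanke \cite{Sta}, who normalised the series for $\gr{SU}(n,1)$ using intertwining operators, and by Cowling \cite{Cow}, who reached the whole strip; see also \cite{ACD04}.
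A.H.~Dooley \cite{Doo} studied the bounds as $\lambda$ tends to $\rho$ through real values.
S.~Nishikawa \cite{Nis} showed that the class-one representation at $\lambda=\rho$ is uniformly bounded modulo constants, and P.~Julg and Nishikawa \cite{JN} obtained growth estimates on the edge of the strip with a factor $b^{\rho}$.
T.~Steenstrup \cite{Ste} computed the related completely bounded multiplier norms of the spherical functions of $\gr{SO}_0(n,1)$.
We know of no earlier determination of the order of $\|\pi_{\sigma,\lambda}\|_{\min}$ throughout the strip, nor of its growth in $\beta$ beyond \cite{ACD}.

From \cite{ACD} we take the reduction to norms for which $P$ acts unitarily, and the idea of classifying these norms by decomposing under $P$.
Their Mellin transform calculation is replaced by three arguments: a duality for minimality, a Littlewood--Paley decomposition for the upper estimate, and a spectral radius for the lower estimate.

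Section~2 collects some general lemmas, Section~3 describes the groups and their representations, and Section~4 contains the proof of Theorem~\ref{main}.

\section{Background}

The first result is \cite[Lemma~2.1]{ACD}; it is proved by averaging the inner product with an invariant mean.

\begin{lemma}\label{amenable}
Let $\pi$ be a uniformly bounded representation of $G$, and let $H$ be a closed amenable subgroup.
There is an equivalent Hilbert norm for which $H$ acts unitarily and $\|\pi\|_{\ub}$ is not increased.
\end{lemma}

If $D$ is a bounded positive invertible operator on the space of $\pi$, we write $C(D)=\sup_g\|D\pi(g)D^{-1}\|$.
This is the uniform bound of $\pi$ for the norm $\|Df\|$.
The next lemma is a standard instance of complex interpolation.

\begin{lemma}\label{convex}
If $D_0$ and $D_1$ commute, then $C((D_0D_1)^{1/2})^2\le C(D_0)\,C(D_1)$.
\end{lemma}

\begin{proof}
Put $D_\zeta=D_0^{1-\zeta}D_1^\zeta$.
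Then $D_\zeta$ is a unitary operator times $D_{\Re\zeta}$.
Apply the three lines theorem to $D_\zeta\pi(g)D_\zeta^{-1}$.
\end{proof}

We also need a cone argument of Perron--Frobenius type.

\begin{lemma}\label{cone}
Let $T$ be a linear operator on a vector space with a seminorm $[\,\cdot\,]$, and let $L$ be a linear functional such that $|L(f)|\le I\,[f]$.
Suppose that $[f_0]=1$, that $\Lambda=L(f_0)\neq0$, and that
\[
[Tf-L(f)f_0]\le\frac{|\Lambda|^2}{8I}\,[f]\qquad\forall f.
\]
Then $|L(T^jf_0)|\ge(3/4)^j|\Lambda|^{j+1}$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Suppose that $|\Lambda|\,[f]\le2|L(f)|$, as is the case for $f_0$.
Then $[Tf-L(f)f_0]\le|\Lambda L(f)|/(4I)$.
Since $|\Lambda|\le I$, we obtain $[Tf]\le\frac54|L(f)|$ and $|L(Tf)|\ge\frac34|\Lambda L(f)|$.
Hence $|\Lambda|\,[Tf]\le2|L(Tf)|$, and we may iterate.
\end{proof}

For a distribution $\Phi$ on a nilpotent Lie group $N$, let $\|\Phi\|_{\cv}$ be the norm of convolution with $\Phi$ on $L^2(N)$.
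If $\Phi$ is integrable, then by amenability $\|\Phi\|_{\cv}$ is the supremum of $\|\varrho(\Phi)\|$ over all unitary representations $\varrho$ of $N$, and irreducible ones suffice.
Further, $\|u\Phi\|_{\cv}\le\|u\|_{B(N)}\|\Phi\|_{\cv}$ for smooth $u$ in the Fourier--Stieltjes algebra $B(N)$; see \cite{Eym}.

\section{The groups of real rank one}

The structure theory that follows may be found in \cite{CDKR,Cow}.
We identify $N$ with its Lie algebra $\fv\oplus\fz$, where $\dim\fv=p$ and $\dim\fz=q$.
We write $x=(v,z)=(v(x),z(x))$, and the product is
\[
(v,z)(v',z')=(v+v',z+z'+\tfrac12[v,v']).
\]
When $q>0$, the inner product is normalised so that $N$ is of Heisenberg type.
The group $M$ acts orthogonally on $\fv$ and $\fz$, and $A=\{a_r:r>0\}$ acts by the dilations $\delta_r(v,z)=(rv,r^2z)$.
We put $|x|=(|v|^4/16+|z|^2)^{1/4}$.

Let $X_1,\dots,X_p$ and $Z_1,\dots,Z_q$ be the left-invariant vector fields given by orthonormal bases of $\fv$ and $\fz$.
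Set $\La=-\sum X_k^2$ and $\Delta=-\sum Z_l^2$.
These operators commute, and if $q>0$ then $\La\Delta^{-1/2}$ has eigenvalues $2k+p/2$, where $k=0,1,\dots$.

Let $V$ be the space of $\sigma$, and let $\bar N$ be the subgroup opposite to $N$.
The representation $\pi_{\sigma,\lambda}$ acts by left translation on functions $F:G\to V$ such that $F(gma_r\bar n)=r^{\rho-\lambda}\sigma(m)^{-1}F(g)$.
Restricting to $N$ and writing $\pi$ for $\pi_{\sigma,\lambda}$, we have
\begin{equation}\label{action}
\begin{aligned}
\pi(n)f(x)&=f(n^{-1}x),&\pi(m)f(x)&=\sigma(m)f(m^{-1}xm),\\
\pi(a_r)f(x)&=r^{\lambda-\rho}f(\delta_{1/r}x),\qquad&\pi(w)f(x)&=|x|^{2\lambda-Q}s(x)f(\iota x).
\end{aligned}
\end{equation}
Here $w$ is a suitable representative of the nontrivial Weyl group element.
The function $s$ takes unitary values, is independent of $\lambda$, and is smooth and homogeneous of degree $0$ on $N\setminus\{e\}$.
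The inversion $\iota$ is a diffeomorphism of $N\setminus\{e\}$ with Jacobian $|x|^{-2Q}$ that preserves the distribution spanned by the $X_k$, and
\begin{equation}\label{inversion}
|\iota x|=|x|^{-1},\qquad|v(\iota x)|=|v(x)|\,|x|^{-2},\qquad|z(\iota x)|=|z(x)|\,|x|^{-4}.
\end{equation}
If $\sigma$ is trivial, then $s=1$.
If $\sigma$ is not trivial, then $s$ is not constant.
Indeed, if it were constant, then $\pi$ would be a multiple of the class-one representation on $N$ and on $wNw^{-1}$, hence on $G$, and in particular on $M$.

Let $\Hi_\alpha$ be the completion of $C_c^\infty(N,V)$ in the norm $\|\La^{\alpha/2}f\|_2$.
Cowling \cite{Cow} showed that $\pi$ is uniformly bounded on $\Hi_\alpha$ when $|\alpha|<\rho$.
If $\alpha\ge0$, then $\Hi_\alpha\subset L^{Q/(\rho-\alpha)}(N,V)$ by \cite{Fol}, and \eqref{action} holds almost everywhere for all $f\in\Hi_\alpha$.
The $L^2$ inner product identifies $\Hi_{-\alpha}$ with the dual of $\Hi_\alpha$, and for this pairing
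\begin{equation}\label{dual}
\langle\pi_{\sigma,\lambda}(g)f,\pi_{\sigma,-\bar\lambda}(g)f'\rangle=\langle f,f'\rangle .
\end{equation}
We call an equivalent Hilbert norm on $\Hi_\alpha$ \emph{admissible} if $P$ acts unitarily.
The original norm is admissible, and so is
\[
\|f\|_{\alpha,b}=\|\La_{(b)}^{\alpha/2}f\|_2,\qquad\text{where}\quad\La_{(b)}=(\La^2+b^2\Delta)^{1/2}.
\]
By Lemma~\ref{amenable} and the decomposition $G=P\sqcup PwP$, the number $\|\pi\|_{\min}$ is the infimum of $\|\pi(w)\|$ over admissible norms.

Write $w\sigma$ for the conjugate of $\sigma$ by $w$.
The Knapp--Stein operator $\In$ \cite{KnS}, renormalised at its poles, intertwines $\pi_{\sigma,\lambda}$ with $\pi_{w\sigma,-\lambda}$.
It is convolution with a distribution that is homogeneous of degree $-Q-2\lambda$ and smooth away from $e$, so it is bounded from $\Hi_\alpha$ to $\Hi_{-\alpha}$ by the calculus of such kernels \cite{Fol,CGGP}.
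If $\pi_{\sigma,\lambda}$ is irreducible, then $\In$ has a bounded inverse, which is a multiple of the Knapp--Stein operator in the opposite direction.

For trivial $\sigma$, this operator is explicit.
Put $\La_\lambda=\La^\lambda$ if $q=0$, and otherwise
\[
\La_\lambda=(4\Delta)^{\lambda/2}\,
\frac{\Gamma\bigl(\frac12(\La\Delta^{-1/2}+1+\lambda)\bigr)}{\Gamma\bigl(\frac12(\La\Delta^{-1/2}+1-\lambda)\bigr)}.
\]
By \cite{Cow} (see also \cite{CH,RT}), convolution with $|x|^{2\lambda-Q}$, continued meromorphically in $\lambda$, is the operator
\begin{equation}\label{cowling}
\frac{C_1C_2^\lambda\,\Gamma(\lambda)}{\Gamma\bigl(\frac14(p+2-2\lambda)\bigr)\,\Gamma\bigl(\frac12(\rho-\lambda)\bigr)}\;\La_{-\lambda},
\end{equation}
where $C_1,C_2>0$ depend only on $G$.
Thus, for trivial $\sigma$, the norm in Theorem~\ref{main}(ii) is a multiple of $\||\La_\lambda|^{1/2}f\|_2$.

\begin{lemma}\label{oscillatory}
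Fix $\theta$ in $C_c^\infty(\fv)$, or let $\theta=1$.
Suppose that $u$ ranges over a bounded set of smooth functions supported in $\{1/2\le|y|\le2\}$.
Then, uniformly in $u$, in $t>0$ and in $|\beta|\ge1$,
\[
\bigl\|\theta(v(y)/t)\,u(y)\,|y|^{-2i\beta}\bigr\|_{\cv}=O(|\beta|^{-(p+q)/2}).
\]
\end{lemma}

\begin{proof}
The operator $\La_{i\beta}$ is unitary, so \eqref{cowling} and Stirling's formula show that $\||y|^{-Q-2i\beta}\|_{\cv}\simeq|\beta|^{-(p+q)/2}$.
The functions $|y|^Qu(y)$ are bounded in $B(N)$.
So are the functions $\theta(v(y)/t)$, since they are superpositions of characters of $N$ with total mass independent of $t$.
\end{proof}

\section{Uniformly bounded representations}

Throughout this section, $\pi=\pi_{\sigma,\lambda}$ and $U=\pi(w)$.

\subsection*{The minimal norm}

We start with the restriction of $\pi$ to $P$.
For the spin groups, such restrictions are studied in detail in \cite{LOY}.

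\begin{lemma}\label{restriction}
Suppose that $\sigma$ is trivial or $q\le1$.
Then $\pi|_P$ is a direct sum of inequivalent irreducible representations.
Moreover, there is an automorphism $\vartheta$ of $G$ that fixes $A$, preserves $M$, $N$ and $\bar N$, and acts orthogonally on $\fv\oplus\fz$, such that $\overline{(w\sigma)\circ\vartheta}\cong\sigma$ and $\overline{\Pi\circ\vartheta}\cong\Pi$ for each summand $\Pi$.
\end{lemma}

\begin{proof}
The unitary map $\La^{\lambda/2}$ identifies $\pi|_P$ with $\pi_{\sigma,0}|_P$, acting on $L^2(N,V)$.
We decompose this by the Plancherel theorem for $N$ and Mackey theory.
The group $MA$ has one or two orbits on the nontrivial characters $\mu$ of the centre of $N$.
Let $M_\mu$ be the stabiliser of $\mu$.
Let $\mathcal F_\mu$ be $\C$ if $q=0$, and otherwise the Fock space on $\fv\cong\C^{p/2}$, on which $M_\mu$ acts by substitution.
The summands $\Pi_{\mu,\eta}$ are indexed by the orbit of $\mu$ and an irreducible representation $\eta$ of $M_\mu$, and the multiplicity of $\Pi_{\mu,\eta}$ is that of $\eta$ in $V\otimes\mathcal F_\mu^*$.
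If $\vartheta$ takes $\mu$ to $\bar\mu$, then $\overline{\Pi_{\mu,\eta}\circ\vartheta}\cong\Pi_{\mu,\eta'}$, where $\eta'=\overline{\eta\circ\vartheta}$.

If $(p,q)=(1,0)$, then $G$ covers $\gr{PSL}(2,\R)$ and $M$ is its centre, so $\dim V=1$ and $w\sigma=\sigma$.
Let $\vartheta$ be the lift of conjugation by $\operatorname{diag}(1,-1)$.
It inverts both $M$ and $N$, as required.

If $q=0$ and $p\ge2$, then $M$ and $M_\mu$ are $\gr{Spin}(p)$ and $\gr{Spin}(p-1)$, or the corresponding special orthogonal groups, and the branching is multiplicity free.
Let $\vartheta$ be conjugation by an element of $\gr O(p)$ that takes $\mu$ to $\bar\mu$ and inverts a maximal torus of $M_\mu$.
Then $\eta'\cong\eta$.
If $p$ is odd, the condition on $\sigma$ is automatic.
If $p$ is even, then $\overline{w\sigma}$ is either $\sigma$ or its twist by a reflection.
In this case our element of $\gr O(p)$ may be chosen with either determinant, and one of the choices works.

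If $q=1$, then $M_\mu=M$ is a connected finite cover of $\gr U(p/2)$, acting in the standard way on $\fv$, and $w\sigma\cong\sigma$.
Pieri's rule shows that $V\otimes\mathcal F_\mu^*$ is multiplicity free.
Let $\vartheta$ be the lift of complex conjugation.
It inverts the centre of $N$ and a maximal torus of $M$, as required.

If $q$ is $3$ or $7$ and $\sigma$ is trivial, let $\vartheta$ be the identity.
There is one orbit, and $M_\mu$ contains $\gr{Sp}(p/4)$ or $\gr{SU}(4)$ respectively.
These groups act irreducibly on the homogeneous polynomials of each degree on $\C^{p/2}$, and these spaces have distinct dimensions.
The summands are therefore the eigenspaces of $\La\Delta^{-1/2}$, which are invariant under complex conjugation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Lemma~\ref{restriction}, the admissible norms are the norms $\|Df\|_{\Hi_\alpha}$, where $D$ is bounded, positive, invertible, and scalar on each summand.
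The operator $|\In|$ is of this form, since $\In$ intertwines two unitary representations of $P$.

Composition with $\vartheta$, followed by an antiunitary map of $V$ that realises $\overline{(w\sigma)\circ\vartheta}\cong\sigma$, gives an antiunitary operator $\mathcal J$ on $\Hi_{-\alpha}$ such that $\mathcal J\pi_{w\sigma,-\lambda}(\vartheta g)=\pi_{\sigma,-\bar\lambda}(g)\mathcal J$.
Define $\Theta=\La^{-\alpha}\mathcal J\In$, an invertible antilinear operator on $\Hi_\alpha$.
Taking adjoints in $\Hi_\alpha$, we see from \eqref{dual} that
\[
\Theta\,\pi(\vartheta g)=\pi(g^{-1})^*\,\Theta\qquad\forall g\in G.
\]
For $g\in P$, the right-hand side is $\pi(g)\Theta$, so $\Theta$ preserves each summand by Lemma~\ref{restriction}.
As $\La^{-\alpha}\mathcal J$ is antiunitary, $\Theta=\Theta_0|\In|$, where $\Theta_0$ is antiunitary and commutes with every $D$ as above.
Consequently
\[
C(D)=\sup_g\|D^{-1}\pi(g^{-1})^*D\|=\sup_g\|D^{-1}\Theta\pi(g)\Theta^{-1}D\|=C(D^{-1}|\In|).
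\]
Lemma~\ref{convex}, applied to $D$ and $D^{-1}|\In|$, now gives $C(|\In|^{1/2})\le C(D)$.
\end{proof}

\subsection*{Upper estimates}

By \eqref{dual}, it suffices to prove Theorem~\ref{main}(i) when $\alpha\ge0$, and we assume this from now on.
When $q>0$, considering the cases $\alpha\le q+p/4$ and $\alpha\ge q+p/4$ shows that
\begin{equation}\label{Psi}
\Psi(\lambda)\simeq b^{\alpha/2}\Bigl(1+\int_1^bt^{(\alpha-q)/2}\,\frac{dt}t\Bigr)+\frac{b^{\alpha-q/2}}{\rho-\alpha}.
\end{equation}

Fix a multiple $\ell$ of $4$ such that $\ell\ge\rho+1$.
For $\nu>0$, define
\[
S_\nu u=\Bigl(\sum_W|Wu|^2\Bigr)^{1/2},
\]
where $W$ runs over all products, including the empty one, of at most $\ell$ of the fields $\nu^{-1}X_k$ and $b\nu^{-2}Z_l$.
Note that $S_\nu u$ decreases as $\nu$ increases.
Put $\nu_j=2^jb$, and let $f_j$ be the part of $f$ where the spectrum of $\La_{(b)}$ lies in $(\nu_j^2/4,\nu_j^2]$.
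Then $\|f\|_{\alpha,b}^2\simeq\sum_j\nu_j^{2\alpha}\|f_j\|_2^2$.

\begin{lemma}\label{synthesis}
If $1/8\le\alpha<\rho$ and $u^j\in C_c^\infty(N,V)$ for all $j\in\mathbb Z$, then
\[
\Bigl\|\sum_ju^j\Bigr\|_{\alpha,b}^2\lesssim\sum_j\nu_j^{2\alpha}\|S_{\nu_j}u^j\|_2^2 .
\]
\end{lemma}

\begin{proof}
The operator $(\nu^{-2}\La_{(b)})^{\ell/2}$ is a fixed linear combination of the products $W$.
Hence
\[
\nu_k^\alpha\|(u^j)_k\|_2\lesssim\min\{2^{\alpha(k-j)},2^{(\ell-\alpha)(j-k)}\}\,\nu_j^\alpha\|S_{\nu_j}u^j\|_2,
\]
and Young's inequality on $\mathbb Z$ completes the proof.
\end{proof}

\begin{lemma}\label{bernstein}
Define $\omega(R)=\min\{1,R\}^{p/2}\min\{1,R^2/b\}^{q/2}$.
Then
\[
\|S_{\nu_j}f_j\|_{L^2(\{|x|\le R/\nu_j\})}\lesssim\omega(R)\|f_j\|_2\quad\forall R>0,
\qquad\|S_{\nu_j}f_j\|_\infty\lesssim\nu_j^\rho\|f_j\|_2 .
\]
In particular, $\|S_{\nu_j}f_j\|_2\lesssim\|f_j\|_2$.
\end{lemma}

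\begin{proof}
After a dilation, we may replace $\nu_j$ by $1$ and $f_j$ by a function $f$ with joint spectrum in the region where $\La\le1$ and $b^2\Delta\le1$.
Let $u=Wf$, where $W$ is a product of boundedly many $X_k$ and $bZ_l$.
Then $\|u\|_2\lesssim\|f\|_2$, since $\|X_{k_1}\cdots X_{k_m}f\|_2\le C_m\|\La^{m/2}f\|_2$ by \cite{Fol}.
The Fourier transform of $u$ in $z$ is supported in the ball of radius $1/b$, so
\[
\sup_z|u(v,z)|^2\lesssim b^{-q}\int_\fz|u(v,z)|^2\,dz,
\quad\text{whence}\quad
\int_{|x|\le R}|u|^2\lesssim(R^2/b)^q\|f\|_2^2 .
\]
This settles the case where $R\ge1$.
Apply it with $R=2$ to the derivatives of $u$.
The local Sobolev inequality and left invariance then give $\|u\|_\infty\lesssim b^{-q/2}\|f\|_2$, and the remaining assertions follow.
\end{proof}

Choose a smooth function $\psi$ supported in $\{1/2\le|x|\le2\}$ whose dilates $\psi_i=\psi\circ\delta_{2^{-i}}$ sum to $1$ on $N\setminus\{e\}$.
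Let $E_i=\{2^{i-1}\le|x|\le2^{i+1}\}$.

\begin{lemma}\label{local}
If $u$ is smooth and $\nu\ge2^{-i}b$, then
\[
(4^i\nu)^\alpha\|S_{4^i\nu}U(\psi_iu)\|_2\lesssim\nu^\alpha\|S_\nu u\|_{L^2(E_i)} .
\]
\end{lemma}

\begin{proof}
The quantity $\nu^\alpha\|S_\nu u\|_2$ is unchanged when $(u,\nu)$ is replaced by $(\pi(a_r)u,\nu/r)$, and $U\pi(a_r)=\pi(a_{1/r})U$.
We may therefore suppose that $i=0$ and $\nu\ge b$.
On $E_0$, the map $\iota$ takes $\nu^{-1}X_k$ to a smooth combination of the $\nu^{-1}X_{k'}$.
It takes $b\nu^{-2}Z_l$ to a smooth combination of the $b\nu^{-2}Z_{l'}$ and the $(b/\nu)\,\nu^{-1}X_{k'}$.
Each derivative falling on $|x|^{2\lambda-Q}s(x)$, on $\psi$ or on a coefficient costs at most a multiple of $b$.
This is absorbed, because $b\nu^{-1}\le1$ and $b^2\nu^{-2}\le1$.
\end{proof}

\begin{lemma}\label{upper}
If $0\le\alpha<\rho$, then $\|Uf\|_{\alpha,b}\lesssim\Psi(\lambda)\|f\|_{\alpha,b}$.
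\end{lemma}

\begin{proof}
Suppose first that $\alpha\ge1/8$.
We may assume that only finitely many $f_j$ are nonzero.
Define
\[
h_{i,j}=f_j\quad\text{if }i+j>0,\qquad h_{i,-i}=\sum_{j\le-i}f_j .
\]
Then $f=\sum_{i+j\ge0}\psi_ih_{i,j}$ away from $e$, the sum being locally finite.
So $Uf=\sum_mu^m$, where $u^m=\sum_{2i+j=m}U(\psi_ih_{i,j})$ is a finite sum whose terms have supports $E_{-i}$ of bounded overlap.
Since $4^i\nu_j=\nu_{2i+j}$, Lemmas~\ref{synthesis} and~\ref{local} give
\begin{equation}\label{sum}
\|Uf\|_{\alpha,b}^2\lesssim\sum_{i+j\ge0}\nu_j^{2\alpha}\|S_{\nu_j}h_{i,j}\|_{L^2(E_i)}^2 .
\end{equation}
By Lemma~\ref{bernstein}, the terms with $i+j>0$ contribute at most a multiple of $\|f\|_{\alpha,b}^2$.
For the other terms, the same lemma gives
\begin{equation}\label{low}
\nu_{-i}^\alpha\|S_{\nu_{-i}}h_{i,-i}\|_{L^2(E_i)}\lesssim\sum_{k\ge0}2^{k\alpha}\omega(2^{-k}b)\;\nu_{-i-k}^\alpha\|f_{-i-k}\|_2 .
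\end{equation}
By Young's inequality, the norm of $U$ is at most a multiple of
\[
\sum_{k\ge0}2^{k\alpha}\omega(2^{-k}b)
=\sum_{1\le2^k\le\sqrt b}2^{k\alpha}
+b^{\alpha/2}\sum_{\sqrt b<2^k\le b}\Bigl(\frac{4^k}{b}\Bigr)^{(\alpha-q)/2}
+b^{(p+q)/2}\sum_{2^k>b}2^{-k(\rho-\alpha)} .
\]
The first part is $O(b^{\alpha/2})$ and the third is $O(b^{\alpha-q/2}/(\rho-\alpha))$.
The second is $O(b^\alpha)$ if $q=0$, and is controlled by the first term of \eqref{Psi} if $q>0$.
This proves the lemma when $\alpha\ge1/8$.

Now suppose that $\alpha\le1/8$.
Take $f$ and $f'$ whose spectra for $\La_{(b)}$ are compact in $(0,\infty)$, and consider
\[
H(\zeta)=\bigl\langle\pi_{\sigma,\zeta+i\beta}(w)\La_{(b)}^{-\zeta/2}f,\ \La_{(b)}^{\bar\zeta/2}f'\bigr\rangle,\qquad0\le\Re\zeta\le1/8 .
\]
This function is continuous, bounded and holomorphic inside the strip.
Indeed, $\|\pi_{\sigma,\zeta+i\beta}(w)u\|_2=\||x|^{-2\Re\zeta}u\|_2$ and $4\Re\zeta<Q$, while $\La_{(b)}^{-\zeta/2}f$ stays bounded in $L^2\cap L^\infty$.
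If $\Re\zeta=0$, then $|H(\zeta)|\le\|f\|_2\|f'\|_2$.
If $\zeta=1/8+it$, then $b$ and $1+|\beta+t|$ differ by a factor of at most $1+|t|$, and the first part of the proof gives
\[
|H(\zeta)|\lesssim(1+|t|)\,\Psi(1/8+i\beta)\|f\|_2\|f'\|_2 .
\]
The three lines theorem, applied to $e^{\zeta^2}H(\zeta)$, bounds the norm of $U$ by a multiple of $\Psi(1/8+i\beta)^{8\alpha}\simeq\Psi(\lambda)$.
\end{proof}

It remains to gain the factor $\kappa_\sigma(\lambda)$ near the trivial representation.
We do so by separating off the constants, in the spirit of \cite{Nis}.

\begin{lemma}\label{edge}
If $\sigma$ is trivial, $\alpha<\rho$ and $|\rho-\lambda|\le1/4$, then
\[
\|Uf\|_{\alpha,b}\lesssim\frac{|\rho-\lambda|}{\rho-\alpha}\,\|f\|_{\alpha,b}.
\]
\end{lemma}

\begin{proof}
Here $b\simeq1$ and $\alpha\ge1/4$.
Let $\chi$ be the smooth extension to $N$ of $\sum_{i\le0}\psi_i$.
With $f$ as before, put
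\[
F=\sum_jf_j(e)\,\chi\circ\delta_{2^j}=\sum_jc_j\,\pi(a_{2^{-j}})\chi .
\]
By Lemma~\ref{bernstein}, $|c_j|\lesssim2^{j\alpha}\|f_j\|_2$, so $\|c\|_{\ell^2}\lesssim\|f\|_{\alpha,b}$.

The function $f-F$ has the same decomposition as $f$, except that now $h_{i,-i}=\sum_{j\le-i}(f_j-f_j(e))$.
If $i+j\le0$, then Lemma~\ref{bernstein} and the mean value theorem show that $S_{\nu_{-i}}(f_j-f_j(e))\lesssim2^{i+j}2^{j\rho}\|f_j\|_2$ on $E_i$.
Thus \eqref{sum} holds for $f-F$, and \eqref{low} holds with $2^{-k(\rho+1)}$ in place of $\omega(2^{-k}b)$.
Hence $\|U(f-F)\|_{\alpha,b}\lesssim\|f\|_{\alpha,b}$.

To treat $UF=\sum_jc_j\pi(a_{2^j})U\chi$, define
\[
\chi'=1-\chi\circ\iota,\qquad u=U\chi+\chi'=1+(|x|^{2\lambda-Q}-1)\,\chi\circ\iota,\qquad\varphi=u-2^{\lambda-\rho}\pi(a_2)u .
\]
Both $\chi'$ and $\varphi$ are smooth and supported in $\{|x|\le2\}$.
Further, $\varphi$ is holomorphic in $\lambda$ and vanishes when $\lambda=\rho$, so $\|\varphi\|_{C^\ell}\lesssim|\rho-\lambda|$.
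As $A$ acts unitarily,
\[
U\chi=-\chi'+\sum_{m\ge0}2^{m(\lambda-\rho)}\pi(a_{2^m})\varphi
\]
in $\Hi_\alpha$.
Lemma~\ref{synthesis} gives $\|\sum_jc_j\pi(a_{2^j})\varphi\|_{\alpha,b}\lesssim\|c\|_{\ell^2}\|\varphi\|_{C^\ell}$, and likewise for $\chi'$.
Therefore
\[
\|UF\|_{\alpha,b}\lesssim\|c\|_{\ell^2}\Bigl(1+|\rho-\lambda|\sum_{m\ge0}2^{-m(\rho-\alpha)}\Bigr)\lesssim\frac{|\rho-\lambda|}{\rho-\alpha}\,\|f\|_{\alpha,b}.\qedhere
\]
\end{proof}

\subsection*{Lower estimates}

The admissible norms may be very numerous, so we use a quantity that is the same for all of them: the spectral radius of an average of the operators $\pi(mn^{-1}w)$.
Write $d=\dim V$.
Given unit vectors $\xi,\xi'\in V$, set
\[
h(y)=|y|^{2\lambda-Q}\langle s(y)\xi,\xi'\rangle .
\]

\begin{lemma}\label{transfer}
Let $\Phi\in C_c^\infty(N\setminus\{e\})$, and let $B$ be a compact $M$-invariant subset of $N$ containing $e$.
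Suppose that $nx\ne e$ and $\iota(nx)\in B$ whenever $n\in\supp\Phi$ and $x\in B$.
Define
\begin{gather*}
\Lambda=\int_N\Phi(y)h(y)\,dy,\qquad I=\int_N|\Phi(y)|\,|y|^{2\alpha-Q}\,dy,\\
\mathcal E=\sup_{x\in B}\int_N|\Phi(yx^{-1})-\Phi(y)|\,|y|^{2\alpha-Q}\,dy .
\end{gather*}
If $8dI\mathcal E\le|\Lambda|^2$, then $\|\Phi\|_{\cv}\|\pi\|_{\min}\ge3|\Lambda|/(4d)$.
\end{lemma}

\begin{proof}
We may suppose that $\Lambda\ne0$.
Define
\[
R=d\int_M\overline{\langle\sigma(m)\xi',\xi\rangle}\,\pi(m)\,dm,\qquad
T=R\int_N\Phi(n)\,\pi(n^{-1})\,dn\;U .
\]
For every admissible norm, $\|T\|\le d\,\|\Phi\|_{\cv}\|U\|$.
So it suffices to show that $T$ has spectral radius at least $3|\Lambda|/4$.

The operator $T$ preserves the space of continuous functions in $\Hi_\alpha$, which we equip with the seminorm $[f]=\sup_B|f|$.
By \eqref{action},
\[
\int_N\Phi(n)\,\pi(n^{-1})Uf(x)\,dn=\int_N\Phi(yx^{-1})\,|y|^{2\lambda-Q}s(y)f(\iota y)\,dy .
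\]
If $x\in B$, then only values of $f$ on $B$ occur here, and the result differs from its value at $e$ by at most $\mathcal E[f]$.
Next, $[Rf]\le d[f]$, and by Schur orthogonality $R$ takes a constant function $\xi''$ to the constant function $\langle\xi'',\xi'\rangle\xi$.
Choose $f_0\in C_c^\infty(N,V)$ equal to $\xi$ on $B$, and put
\[
L(f)=\int_N\Phi(y)\,|y|^{2\lambda-Q}\langle s(y)f(\iota y),\xi'\rangle\,dy .
\]
We have shown that $[Tf-L(f)f_0]\le d\mathcal E[f]$.
Also $|L(f)|\le I[f]$ and $L(f_0)=\Lambda$.
By Lemma~\ref{cone}, $|L(T^jf_0)|\ge(3/4)^j|\Lambda|^{j+1}$.
As $L$ is continuous on $\Hi_\alpha$, the claim follows.
\end{proof}

\begin{lemma}\label{large}
There is $\beta_0$, depending only on $G$ and $\sigma$, such that $\|\pi\|_{\min}\gtrsim\Psi(\lambda)$ when $|\beta|\ge\beta_0$.
\end{lemma}

\begin{proof}
Take $y_0$ in the centre of $N$ such that $|y_0|=1$, and let $Y$ be the invariant vector field in the direction $y_0$.
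Choose $\xi$, and let $\xi'=s(y_0)\xi$.
Fix a smooth function $\chi\ge0$ such that $\chi(y_0)>0$, with support so near $y_0$ that, on it,
\[
3/4<|y|<4/3,\qquad Y\log|y|>0,\qquad\Re\langle s(y)\xi,\xi'\rangle>1/2 .
\]
If $q>0$, fix a smooth function $\theta\ge0$ supported in the unit ball of $\fv$ such that $\theta(0)=1$.
If $q=0$, let $\theta=1$.
For $0<t\le1$, define
\[
\varphi_t(y)=\frac i{2\beta}\,Y\bigl(\theta(v/t)\,\chi\,|y|^{-2i\beta}\bigr)
=\theta(v/t)\Bigl(\chi\,Y\log|y|+\frac i{2\beta}Y\chi\Bigr)|y|^{-2i\beta},
\]
where $v=v(y)$.
Let $\tau=\varepsilon|\beta|^{-1/2}$, where $\varepsilon$ is small, and put $t_r=\min\{1,\tau r\}$.
Until $\varepsilon$ is fixed, the implied constants do not depend on it.
Let $r$ run over a finite nonempty set of powers of $2$, with $r\ge\tau^{-1/2}$ if $q>0$, and $r\ge\tau^{-1}$ if $q=0$.
In both cases $r^2\ge1/\tau$, and in the second case $t_r=1$.
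Define
\[
\Phi=\sum_rr^{-Q-2i\beta}\varphi_{t_r}\circ\delta_{1/r},\qquad
J=\sum_rr^{2\alpha-Q}t_r^p,\qquad
B=\{|v|\le16\tau,\ |z|\le16\tau\}.
\]

We check the hypotheses of Lemma~\ref{transfer}.
Let $n$ lie in the support of the term indexed by $r$, and let $x\in B$.
Then $|n|\ge3r/4$ and $|v(n)|\le3rt_r\le3\tau r^2$.
For small $\varepsilon$, it follows that $|nx|\ge r/2$ and $|v(nx)|\le4\tau r^2$.
By \eqref{inversion}, $|v(\iota(nx))|\le16\tau$ and $|z(\iota(nx))|\le4/r^2\le4\tau$, so $\iota(nx)\in B$.

Clearly $I\lesssim J$.
Further, $\Lambda=\sum_rr^{2\alpha-Q}\int\varphi_{t_r}h$.
The oscillations of $\varphi_t$ and $h$ cancel, so $\Re\int\varphi_th\gtrsim t^p$ when $|\beta|\ge\beta_0$ and $\beta_0$ is large enough.
Thus $|\Lambda|\gtrsim J$.

On the support of $\varphi_t$, we have $|X_k\log|y||\lesssim|v|$, and $|v|\lesssim t$ for the values of $t$ in use.
Hence $|X_k\varphi_t|\lesssim|\beta|t+1/t$ and $|Z_l\varphi_t|\lesssim|\beta|$.
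If $x\in B$ and $x'=\delta_{1/r}x$, then
\[
|\varphi_{t_r}(yx'^{-1})-\varphi_{t_r}(y)|\lesssim\frac\tau r\Bigl(|\beta|t_r+\frac1{t_r}\Bigr)+\frac{\tau|\beta|}{r^2}\lesssim\tau^2|\beta|+\tau\lesssim\varepsilon .
\]
This difference is supported where $|y|\simeq1$ and $|v|\lesssim t_r$, a set of measure $O(t_r^p)$.
So $\mathcal E\lesssim\varepsilon J$, and we may fix $\varepsilon$ so that $8dI\mathcal E\le|\Lambda|^2$.

Next we estimate $\|\Phi\|_{\cv}$.
Let $\varrho$ be an irreducible unitary representation of $N$ whose central character has frequency $\mu$.
We apply Lemma~\ref{oscillatory} twice: first to $\theta(v/t)\chi|y|^{-2i\beta}$, of which $\varphi_t$ is a central derivative times $i/(2\beta)$, and then to the central derivatives of $\varphi_t/\beta$.
This gives
\[
\|\varrho(\varphi_t)\|\lesssim|\beta|^{-(p+q)/2}\min\{|\mu/\beta|,|\beta/\mu|\}.
\]
The frequency of $\varrho\circ\delta_r$ is $r^2\mu$ if $q>0$, and $r\mu$ if $q=0$.
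Summing over $r$, we find that $\|\Phi\|_{\cv}\lesssim|\beta|^{-(p+q)/2}$.

Lemma~\ref{transfer} now shows that $\|\pi\|_{\min}\gtrsim b^{(p+q)/2}J$, and we let the set of $r$ increase to include all permitted values.
Recall that $\tau\simeq b^{-1/2}$.
The terms with $r\ge1/\tau$ contribute a quantity of order $b^{\alpha-q/2}/(\rho-\alpha)$, which suffices if $q=0$.
If $q>0$, the others contribute a quantity of order
\[
b^{q/2}\sum_{\tau^{-1/2}\le r<\tau^{-1}}r^{2(\alpha-q)}
\simeq b^{\alpha/2}\sum_{1\le r^4\tau^2<\tau^{-2}}(r^4\tau^2)^{(\alpha-q)/2}
\simeq b^{\alpha/2}\Bigl(1+\int_1^bt^{(\alpha-q)/2}\,\frac{dt}t\Bigr),
\]
and we conclude by \eqref{Psi}.
\end{proof}

\begin{lemma}\label{small}
If $|\beta|\le\beta_0$, then $\|\pi\|_{\min}\gtrsim\kappa_\sigma(\lambda)/(\rho-\alpha)$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_\sigma(\lambda)$.
Fix a smooth function $\chi\ge0$ supported in $E_0$ and positive where $3/4\le|y|\le4/3$.
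If $\sigma$ is trivial, take $\xi=\xi'$.
Otherwise, choose $\xi$ and $\xi'$ so that $\langle s(\cdot)\xi,\xi'\rangle$ is not constant.
Let $h_0=\int\chi h/\int\chi$, and put $\varphi=\kappa^{-1}\chi\,\overline{(h-h_0)}$.
We claim that
\[
\int\varphi=0,\qquad\|\varphi\|_{C^1}\lesssim1,\qquad\int\varphi h=\kappa^{-1}\int\chi\,|h-h_0|^2\simeq\kappa .
\]
For nontrivial $\sigma$, this follows by compactness of the rectangle $0\le\alpha\le\rho$, $|\beta|\le\beta_0$, because $h$ is never constant on the unit sphere.
For trivial $\sigma$, we have $\kappa\simeq|\lambda-\rho|$, and we argue in the same way with $(h-1)/(\lambda-\rho)$.
This function is entire in $\lambda$ and is never constant on the annulus; at $\lambda=\rho$ it equals $2\log|y|$.

Take a large number $r_0$, and let $r$ run over a finite nonempty set of powers of $2$ with $r\ge r_0$.
Define
\[
\Phi_r=r^{-Q-2i\beta}\varphi\circ\delta_{1/r},\qquad\Phi=\sum_r\Phi_r,\qquad J=\sum_rr^{2\alpha-Q},\qquad B=\{|x|\le4/r_0\}.
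\]
If $n\in\supp\Phi$ and $x\in B$, then $|nx|\ge r_0/4$, so $\iota(nx)\in B$.
Moreover $I\lesssim J$, $|\Lambda|\simeq\kappa J$ and $\mathcal E\lesssim r_0^{-2}J$.
So Lemma~\ref{transfer} applies when $r_0=C/\kappa$ and $C$ is a large constant.

Since $\varphi$ has mean zero, the $L^1$ norms of $\Phi_r*\Phi_{r'}^*$ and $\Phi_r^**\Phi_{r'}$ are $O(\min\{r/r',r'/r\})$.
The Cotlar--Stein lemma (see \cite{KnS}) gives $\|\Phi\|_{\cv}\lesssim1$.
Letting the set of $r$ increase, we obtain
\[
\|\pi\|_{\min}\gtrsim\kappa\,\frac{r_0^{-2(\rho-\alpha)}}{\rho-\alpha}\simeq\frac{\kappa^{1+2(\rho-\alpha)}}{\rho-\alpha}.
\]
Finally, $\kappa\ge\min\{1,\rho-\alpha\}$, so $\kappa^{2(\rho-\alpha)}\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Note that $\Psi(\lambda)\simeq1/(\rho-\alpha)$ when $|\beta|\le\beta_0$, and that $\kappa_\sigma(\lambda)\simeq1$ unless $\sigma$ is trivial and $|\rho-\lambda|\le1/4$.
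The upper estimate, for the admissible norm $\|\cdot\|_{\alpha,b}$, follows from Lemmas~\ref{upper} and~\ref{edge}.
The lower estimate follows from Lemmas~\ref{large} and~\ref{small}.
\end{proof}

\begin{corollary}\label{sobolev}
Suppose that $q>0$, and fix $\alpha$ such that $0<|\alpha|<\rho$.
For the Sobolev norm of $\Hi_\alpha$, the ratio $\|\pi_{\sigma,\lambda}\|_{\ub}/\|\pi_{\sigma,\lambda}\|_{\min}$ tends to infinity with $|\beta|$.
\end{corollary}

\begin{proof}
We may take $\alpha>0$.
Fix a nonzero $f$ in $C_c^\infty(N\setminus\{e\},V)$.
Then $Uf$ is $|x|^{2i\beta}$ times a fixed test function, so $\|\La^jUf\|_2$ has order $|\beta|^{2j}$ for each positive integer $j$ and large $|\beta|$.
The function $t\mapsto\log\|\La^{t/2}Uf\|_2$ is convex.
Comparing its values at $\alpha$, $2j$ and $4j$, where $2j>\alpha$, we see that $\|Uf\|_{\Hi_\alpha}$ is at least a multiple of $|\beta|^\alpha$.
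On the other hand, $\Psi(\lambda)=o(|\beta|^\alpha)$.
\end{proof}

We close by noting what is not proved here.
When $\sigma$ is nontrivial and $q$ is $3$ or $7$, the restriction to $P$ may have multiplicities.
In that case, and at points of reducibility, we have found the optimal norm only up to a constant factor.
We have also not determined how the constants in Theorem~\ref{main}(i) depend on $\sigma$.

\end{document}
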